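# A short proof of the Korff–Stroppel presentation of the $\widehat{\mathfrak{sl}}(n)_k$ fusion ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korff and Stroppel proved that the $\widehat{\mathfrak{sl}}(n)_k$ fusion ring is an explicit quotient of the quantum cohomology of a Grassmannian, and that its product is given by noncommutative Schur polynomials. We prove both statements over $\mathbb Z$, directly from the Verlinde formula. The proof uses only textbook identities for determinants and Schur polynomials, and it includes the unitarity of the $S$-matrix.

## 1. The theorem and its earlier proofs

### Definitions

Fix $n\ge2$ and $k\ge1$, and put $N=n+k$. Let $P$ be the set of partitions $\lambda$ with $k\ge\lambda_1\ge\dots\ge\lambda_n=0$. Write $\lambda'$ for the transpose of $\lambda$, and $\emptyset$ for the empty partition. The *labels* of a vector $\alpha\in\mathbb Z^n$ are
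$$m_0(\alpha)=k-\alpha_1+\alpha_n,\qquad m_i(\alpha)=\alpha_i-\alpha_{i+1}\quad(0<i<n).$$
They determine $\alpha$ modulo $(1,\dots,1)$. They identify $P$ with the dominant weights of level $k$, or equivalently with the configurations of $k$ particles on the circle $\mathbb Z/n$, with $m_i$ particles at site $i$.

**The fusion product.** Let $\theta^\lambda\in\mathbb R^n$ be obtained from $(\lambda_j+n-j)_j$ by subtracting the mean of the coordinates. This is the $\mathfrak{sl}(n)$-weight $\lambda+\rho$. The Kac–Peterson matrix [KP] is
$$S_{\lambda\sigma}=\kappa\det\Big(e^{-2\pi\mathrm i\,\theta^\sigma_i\theta^\lambda_j/N}\Big)_{i,j=1}^n,\qquad \kappa=\frac{\mathrm i^{\,n(n-1)/2}}{\sqrt{nN^{n-1}}}\qquad(\lambda,\sigma\in P).$$
As in [KS], the fusion product on the vector space $\mathbb C[P]$ with basis $P$ is defined by Verlinde's formula [V]:
$$\lambda*\mu=\sum_{\nu\in P}\mathcal N_{\lambda\mu}^{\nu}\,\nu,\qquad \mathcal N_{\lambda\mu}^{\nu}=\sum_{\sigma\in P}\frac{S_{\lambda\sigma}S_{\mu\sigma}\overline{S_{\nu\sigma}}}{S_{\emptyset\sigma}}. \tag{1}$$
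In [KS] the last factor is written $S_{\nu^*\sigma}$, with $\nu^*$ the dual weight. This is the same number, because $\theta^{\nu^*}$ is $-\theta^\nu$ reversed, and the reversal has sign $\bar\kappa/\kappa$. We assume no properties of $S$ or of $*$.

**The combinatorial product.** For $i\in\mathbb Z/n$, let $a_i$ be the operator on $\mathbb Z[P]$ that moves one particle from site $i$ to site $i+1$, and gives $0$ if site $i$ is empty. For a proper subset $I\subset\mathbb Z/n$, let $a_I$ be the product of the $a_i$ with $i\in I$, ordered so that $a_i$ acts before $a_{i+1}$ whenever both occur. Section 4 shows that all such orders give the same operator. Put
$$E_r=\sum_{|I|=r}a_I\quad(0\le r<n),\qquad E_n=1,\qquad E_r=0\quad\text{otherwise}.$$

**The quotient ring.** Let $\Lambda_k=\mathbb Z[e_1,\dots,e_k]$ be the ring of symmetric polynomials in $k$ variables, with complete symmetric polynomials $h_r$ and Schur polynomials $s_\mu$. Put
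$$R=\Lambda_k\big/\big\langle h_n-1,\ h_{n+1},\dots,h_{N-1},\ h_N+(-1)^ke_k\big\rangle .$$

> **Theorem** (Korff–Stroppel [KS, Theorems 1.3 and 1.1]).
>
> **(a)** $\mathcal F=(\mathbb Z[P],*)$ is a ring, and $\lambda\mapsto s_{\lambda'}$ defines a ring isomorphism $\mathcal F\to R$.
>
> **(b)** The operators $E_r$ commute, and $\mathbf s_\lambda=\det(E_{\lambda'_i-i+j})_{i,j=1}^k$ satisfies $\mathbf s_\lambda\,\mu=\lambda*\mu$ for all $\lambda,\mu\in P$. That is, the combinatorial fusion ring equals $\mathcal F$.

Siebert and Tian [ST] proved that
$$qH^\bullet(\mathrm{Gr}_{k,N})\cong\Lambda_k[q]\big/\big\langle h_{n+1},\dots,h_{N-1},\ h_N+(-1)^kq\big\rangle .$$
So, exactly as in [KS], part (a) can be restated as
$$\mathcal F\cong qH^\bullet(\mathrm{Gr}_{k,N})/\langle q-e_k,\ h_n-1\rangle .$$
This restatement is our only use of [ST].

### Earlier proofs

Korff and Stroppel obtain the commutativity of the $E_r$ from the Yang–Baxter equation, and diagonalise them by the algebraic Bethe ansatz. They classify the solutions of the Bethe equations and compute the norms of the Bethe vectors. For (a) they also use radicality of the ideal, the Nullstellensatz, and a separate basis argument. They note [KS, Remark 6.17] that, once the combinatorial ring has been constructed, it can instead be identified with $\mathcal F$ through a characterisation due to Goodman and Wenzl [GW].

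The simplest later proof I know is that of Andersen and Stroppel [AS, §§2–3]. They realise the fusion ring by tilting modules for a quantum group at a root of unity. They deduce (b) from the multiplicity formula for tilting modules, which rests on the linkage principle and translation functors. By finding generators for the ideal of negligible modules, they also obtain Gepner's $n$-variable presentation [G], derived earlier over $\mathbb Z$ by Bouwknegt and Ridout [BR]. To reach the theorem above, one then needs the Kac–Walton formula, to identify their ring with (1), and a passage from $n$ to $k$ variables (compare [K, §2]).

### What is new

The contribution is a short proof that needs none of these theories. In particular, it uses no prior description of the fusion ideal and no affine Weyl group.

The main simplification is to map *out of* $R$. One row expansion shows that the $s_{\lambda'}$ span $R$ over $\mathbb Z$. We then exhibit $|P|$ homomorphisms $R\to\mathbb C$ whose values on this spanning set are the normalised columns of $S$. Since $S$ is unitary, linear independence and the multiplication table follow together. We never need to show that these are all the points of $R$, or that $R$ is reduced or torsion-free.

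Several ingredients are classical:

- The evaluation points are Gepner's [G]. Evaluation on a finite spectrum is also used for deformed fusion rings, for example in [DG].
- The duality between complementary sets of roots appears in Rietsch [R]. It is used in [KS], as is a numerical form of the row expansion.
- The truncated Pieri rule behind Section 4 appears in [GW] and [AS].
- The unitarity of $S$ is due to Kac and Peterson [KP]. I have not seen the rank-one argument given for it below.

We prove everything we need from this list. We quote only the Cauchy–Binet formula and the following identities for symmetric polynomials in $d$ variables $x$ [M, Chapter I, §§2, 3, 5].

- *Generating functions:* $\sum_r e_rt^r=\prod_i(1+x_it)$ and $\sum_r h_rt^r=\prod_i(1-x_it)^{-1}$.
- *Schur polynomials:*
$$s_\mu=\frac{\det(x_i^{\mu_j+d-j})}{\det(x_i^{d-j})}=\det(h_{\mu_i-i+j})=\det(e_{\mu'_i-i+j}).$$
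The last two (Jacobi–Trudi) determinants may have any size at least the length of $\mu$, respectively of $\mu'$.
- *Pieri's rule:* $e_rs_\mu$ is the sum of the $s_\nu$ over the partitions $\nu$ obtained by adding $1$ to $r$ distinct entries of $(\mu_1,\dots,\mu_d)$.

## 2. The $S$-matrix

For $\sigma\in P$, define $y^\sigma\in\mathbb C^n$ by $y^\sigma_i=e^{-2\pi\mathrm i\,\theta^\sigma_i/N}$. The coordinates of $\theta^\sigma$ sum to zero, and $\theta^\sigma_i-\theta^\sigma_j\in\{1,\dots,N-1\}$ for $i<j$. Hence
$$\text{the } y_i^\sigma \text{ are distinct, have product } 1, \text{ and have a common } N\text{th power } c_\sigma. \tag{2}$$

For $\alpha\in\mathbb Z^n$, put $D_\alpha(y)=\det(y_i^{\alpha_j+n-j})_{i,j=1}^n$. Since $\sum_i\theta_i^\sigma=0$, adding one constant to all the $\theta^\lambda_j$ does not change the determinant defining $S_{\lambda\sigma}$. Thus $S_{\lambda\sigma}=\kappa D_\lambda(y^\sigma)$. The Vandermonde determinant $D_\emptyset(y^\sigma)$ is nonzero, so we may define linear forms $\chi_\sigma$ on $\mathbb C[P]$ by
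$$\chi_\sigma(\lambda)=\frac{S_{\lambda\sigma}}{S_{\emptyset\sigma}}=\frac{D_\lambda(y^\sigma)}{D_\emptyset(y^\sigma)}=s_\lambda(y^\sigma). \tag{3}$$

**Lemma.** *The matrix $S$ is unitary. The map $\chi=(\chi_\sigma)_{\sigma\in P}:\mathbb C[P]\to\mathbb C^P$ is bijective and carries the fusion product to the pointwise product.*

*Proof.* We first check that, for $\sigma\ne\tau$, the points $y^\sigma$ and $y^\tau$ have at most $n-2$ coordinate values in common. If they share $n-1$ values, they share all $n$, because both products are $1$. Then $\theta^\sigma-w\theta^\tau\in N\mathbb Z^n$ for some permutation $w$. The coordinates of this vector sum to zero and differ from one another by less than $2N$, so they all vanish. Both $\theta^\sigma$ and $\theta^\tau$ are decreasing, so $\sigma=\tau$.

Now take any $\sigma,\tau\in P$, and write $y=y^\sigma$, $u=y^\tau$ and $\gamma=c_\sigma/c_\tau$. Let $J$ be the $n\times n$ matrix of ones, and put
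$$M_{ij}=\sum_{a=0}^{N-1}(y_i/u_j)^a,\qquad g(t)=\det(M-tJ).$$
Since $J$ has rank one, $g$ has degree at most one.

As $\lambda$ runs over $P$, the set $\{\lambda_j+n-j\}_j$ runs over the $n$-subsets of $\{0,\dots,N-1\}$ that contain $0$. By Cauchy–Binet, $\det M$ is the sum of the products $\det(y_i^a)_{a\in A}\,\overline{\det(u_i^a)_{a\in A}}$ over all $n$-subsets $A$. Likewise, $\det(M-J)$ is the sum over those that avoid $0$. Hence
$$\sum_{\lambda\in P}D_\lambda(y)\overline{D_\lambda(u)}=g(0)-g(1).$$
There are three cases.

- Suppose $\sigma=\tau$. Then $M=N\cdot\mathrm{Id}$, so $g(t)=N^{n-1}(N-nt)$. The sum is $nN^{n-1}=|\kappa|^{-2}$.
- Suppose $\sigma\ne\tau$ and $\gamma=1$. Then $M_{ij}=0$ unless $y_i=u_j$, so $M$ has two zero rows by the first paragraph. Thus $M-tJ$ has two equal rows, and the sum is $0$.
- Suppose $\gamma\ne1$. Since $(y_i/u_j)M_{ij}=M_{ij}-(1-\gamma)$, we have
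$$M-(1-\gamma)J=\operatorname{diag}(y)\,M\,\operatorname{diag}(u)^{-1}.$$
Taking determinants gives $g(1-\gamma)=g(0)$. So $g$ is constant, and the sum is $0$.

Thus $\sum_\nu S_{\nu\sigma}\overline{S_{\nu\tau}}=\delta_{\sigma\tau}$. In particular, $\chi$ is bijective. Finally, (1) gives
$$\chi_\tau(\lambda*\mu)=\sum_\sigma\frac{S_{\lambda\sigma}S_{\mu\sigma}}{S_{\emptyset\sigma}S_{\emptyset\tau}}\sum_\nu\overline{S_{\nu\sigma}}S_{\nu\tau}=\chi_\tau(\lambda)\chi_\tau(\mu).\qquad\blacksquare$$

## 3. Proof of (a)

The last defining relation of $R$ is redundant. Indeed, modulo the other relations, the identity $\sum_{j=0}^k(-1)^je_jh_{N-j}=0$ reads $h_N+(-1)^ke_k=0$. So $R$ is defined by
$$(h_n,h_{n+1},\dots,h_{N-1})=(1,0,\dots,0). \tag{4}$$
Let $\Phi:\mathbb Z[P]\to R$ be the additive map with $\Phi(\lambda)=s_{\lambda'}$.

**Step 1: $\Phi$ is onto.** Its image $L$ is spanned by the $s_\mu$ with $\mu=(\mu_1,\dots,\mu_k)$ and $\mu_1<n$.

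If $\nu=(\nu_1,\dots,\nu_k)$ is a partition with $\nu_1=n$, then (4) is the first row of the $k\times k$ determinant $s_\nu=\det(h_{\nu_i-i+j})$. Expanding along that row gives
$$s_{(n,\nu_2,\dots,\nu_k)}=s_{(\nu_2,\dots,\nu_k,0)}\quad\text{in }R. \tag{5}$$
Repeating this, we find that $s_\nu\in L$ whenever $\nu_1\le n$. Pieri's rule raises the first part by at most one, so $e_rL\subseteq L$ for all $r$. Since $1\in L$ and the $e_r$ generate $R$, we have $L=R$.

**Step 2: evaluation.** Fix $\sigma\in P$ and write $y=y^\sigma$. By (2), the $y_i$ are $n$ of the $N$th roots of $c_\sigma$. Call the remaining roots $-x_1,\dots,-x_k$, and put $x^\sigma=(x_1,\dots,x_k)$. Then
$$\prod_{i=1}^n(1+y_it)\prod_{j=1}^k(1-x_jt)=1-c_\sigma(-t)^N .$$
Dividing by the second product and comparing coefficients gives
$$h_r(x^\sigma)=e_r(y)\qquad(r<N).$$
Since $e_n(y)=1$ and $e_r(y)=0$ for $r>n$, the point $x^\sigma$ satisfies (4). Evaluation at the points $x^\sigma$ therefore defines a ring homomorphism $\mathrm{ev}:R\to\mathbb C^P$.

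For $\lambda\in P$ and $1\le i,j\le k$, we have $\lambda_i'-i+j<N$. The two Jacobi–Trudi identities now give
$$s_{\lambda'}(x^\sigma)=\det\big(h_{\lambda'_i-i+j}(x^\sigma)\big)=\det\big(e_{\lambda'_i-i+j}(y)\big)=s_\lambda(y).$$
By (3), this says that
$$\mathrm{ev}\circ\Phi=\chi\quad\text{on }\mathbb Z[P]. \tag{6}$$

**Step 3: conclusion.** Since $\chi$ is injective, (6) shows that $\Phi$ is injective. By Step 1 it is bijective. By (6) again, its inverse is $\chi^{-1}\circ\mathrm{ev}$, which is a ring homomorphism $R\to(\mathbb C[P],*)$ by the Lemma. So the image $\mathbb Z[P]$ of this homomorphism is a ring under $*$, and $\Phi$ is a ring isomorphism. $\blacksquare$

## 4. Proof of (b)

Let $\mu\in P$, and let $I$ be a proper subset of $\mathbb Z/n=\{0,\dots,n-1\}$. Put $\mu^I=\mu+\sum_{i\in I}\varepsilon_{i+1}$, where $\varepsilon_1,\dots,\varepsilon_n$ is the standard basis of $\mathbb Z^n$. The labels of $\mu^I$ are
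$$m_i(\mu^I)=m_i(\mu)+\mathbf 1_I(i-1)-\mathbf 1_I(i)\ \ge\ -1\qquad(i\in\mathbb Z/n).$$
Under $a_I$, a site that both gains and loses a particle gains it first. Therefore $a_I\mu=0$ if some label of $\mu^I$ is $-1$. Otherwise $a_I\mu$ is the element of $P$ with the same labels as $\mu^I$.

Fix $\sigma\in P$ and write $y=y^\sigma$. We claim that in all cases
$$\chi_\sigma(a_I\mu)=D_{\mu^I}(y)/D_\emptyset(y). \tag{7}$$

- If no label is $-1$, then $a_I\mu\equiv\mu^I$ modulo $(1,\dots,1)$. So (7) follows from (3) and $y_1\cdots y_n=1$.
- If $m_i(\mu^I)=-1$ with $i\ne0$, then columns $i$ and $i+1$ of $D_{\mu^I}(y)$ are equal. Both sides vanish.
- If $m_0(\mu^I)=-1$, then the exponents in the first and last columns differ by $N$. By (2), the first column is $c_\sigma$ times the last. Both sides vanish.

The determinant $D_\mu$ is the antisymmetrisation of the monomial $\prod_j y_j^{\mu_j+n-j}$, and antisymmetrisation commutes with multiplication by $e_r$. Hence $e_rD_\mu=\sum_{|I|=r}D_{\mu^I}$. Summing (7) over $|I|=r$ gives
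$$\chi_\sigma(E_r\mu)=e_r(y^\sigma)\,\chi_\sigma(\mu) \tag{8}$$
for $0\le r<n$. For all other $r$, (8) holds by the definition of $E_r$, since $e_n(y^\sigma)=1$.

Thus $\chi$ diagonalises all the $E_r$ simultaneously, so they commute. By (8), Jacobi–Trudi and the Lemma,
$$\chi_\sigma(\mathbf s_\lambda\mu)=\det\big(e_{\lambda'_i-i+j}(y^\sigma)\big)\chi_\sigma(\mu)=\chi_\sigma(\lambda)\chi_\sigma(\mu)=\chi_\sigma(\lambda*\mu).$$
Since $\chi$ is injective, $\mathbf s_\lambda\mu=\lambda*\mu$. $\blacksquare$

## 5. Consequences

The proof of the theorem is complete. Several results that the earlier routes establish along the way now follow from it.

**Radicality and completeness.** The map $\mathrm{ev}$ induces an isomorphism $R\otimes\mathbb C\cong\mathbb C^P$. So the defining ideal is radical over $\mathbb C$, and the $x^\sigma$ are, up to permuting coordinates, all the solutions of (4).

**Bethe vectors.** Put $b_\sigma=\sum_\lambda\overline{s_{\lambda'}(x^\sigma)}\,\lambda=\sum_\lambda\overline{\chi_\sigma(\lambda)}\,\lambda$. By the Lemma, $\chi_\tau(b_\sigma)=\delta_{\sigma\tau}|S_{\emptyset\sigma}|^{-2}$. So the $b_\sigma$ form an orthogonal basis with squared norms $|S_{\emptyset\sigma}|^{-2}$, and (8) gives $E_rb_\sigma=e_r(y^\sigma)b_\sigma$.

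**The parameter $z$.** In [KS, §6], $a_0$ is multiplied by an indeterminate $z$, and $E_n=z$. This version follows by homogeneity. Give $z$ degree $n$, and give $\mu\in P$ degree $d(\mu)=|\mu|+n\,m_0(\mu)$. Then every $a_i$ has degree $1$, and $E_r$ has degree $r$.

Each matrix entry of a homogeneous operator is a multiple of a single, prescribed power of $z$, so it is determined by its value at $z=1$. Hence the $E_r$ still commute, and the product $z^{m_0(\lambda)}\mathbf s_\lambda\mu$ used in [KS] equals
$$\sum_{\nu\in P}z^{(d(\lambda)+d(\mu)-d(\nu))/n}\,\mathcal N_{\lambda\mu}^\nu\,\nu .$$

**Gepner's presentation over $\mathbb Z$.** By (4), $R$ is the quotient of $\mathbb Z[e_1,\dots,e_{N-1}]=\mathbb Z[h_1,\dots,h_{N-1}]$ by the elements
$$e_{k+1},\dots,e_{N-1},\qquad h_n-1,\qquad h_{n+1},\dots,h_{N-1}.$$
Applying the standard involution $e_r\leftrightarrow h_r$ gives
$$\mathcal F\cong\Lambda_n/\langle e_n-1,\ h_{k+1},\dots,h_{N-1}\rangle .$$

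## References

[AS] H. H. Andersen and C. Stroppel, *Fusion rings for quantum groups*, Algebr. Represent. Theory 17 (2014), 1869–1888. arXiv:1212.5736.

[BR] P. Bouwknegt and D. Ridout, *Presentations of Wess–Zumino–Witten fusion rings*, Rev. Math. Phys. 18 (2006), 201–232. arXiv:hep-th/0602057.

[DG] J. F. van Diejen and T. Görbe, *Elliptic Ruijsenaars difference operators, symmetric polynomials, and Wess–Zumino–Witten fusion rings*, arXiv:2106.14919.

[G] D. Gepner, *Fusion rings and geometry*, Comm. Math. Phys. 141 (1991), 381–411.

[GW] F. M. Goodman and H. Wenzl, *Littlewood–Richardson coefficients for Hecke algebras at roots of unity*, Adv. Math. 82 (1990), 244–265.

[K] C. Korff, *A combinatorial derivation of the Racah–Speiser algorithm for Gromov–Witten invariants*, arXiv:0910.3395.

[KP] V. G. Kac and D. H. Peterson, *Infinite-dimensional Lie algebras, theta functions and modular forms*, Adv. Math. 53 (1984), 125–264.

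[KS] C. Korff and C. Stroppel, *The $\widehat{\mathfrak{sl}}(n)_k$-WZNW fusion ring: a combinatorial construction and a realisation as quotient of quantum cohomology*, Adv. Math. 225 (2010), 200–268. arXiv:0909.2347.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[R] K. Rietsch, *Quantum cohomology rings of Grassmannians and total positivity*, Duke Math. J. 110 (2001), 523–553.

[ST] B. Siebert and G. Tian, *On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator*, Asian J. Math. 1 (1997), 679–695.

[V] E. Verlinde, *Fusion rules and modular transformations in 2D conformal field theory*, Nuclear Phys. B 300 (1988), 360–376.
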